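\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ha}{\hat a}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Isotonic Regression Is Log-Concave for Every Monotone Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
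\maketitle

\begin{abstract}
We prove that the slope, at a fixed point, of the greatest convex minorant of Brownian motion plus an arbitrary convex drift has a log-concave density. The density is strongly log-concave whenever the drift is affine on neither side of the point. Chernoff's density corresponds to a parabolic drift. In particular, the isotonic least squares estimator in Gaussian white noise is exactly log-concave, for every monotone signal and every noise level.
\end{abstract}

\section{Introduction}

Let $W$ be a two-sided standard Brownian motion, let $I\ni0$ be an open interval, and let $f\colon I\to\R$ be nondecreasing, and nonconstant if $I=\R$. Put
\[
 X(t)=W(t)+\int_0^t f(s)\dd s,\qquad \ha=\hat X'(0),
\]
where $\hat X$ is the greatest convex minorant of $X$ on $I$. By the law of the iterated logarithm $\hat X(0)<X(0)$ almost surely, so $\hat X$ is affine near $0$ and $\ha$ is well defined.

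The variable $\ha$ is the isotonic least squares estimator of $f(0)$ from the observation $X$. Its laws are also the pointwise limit laws of monotone estimation under Brownian noise. For $f(t)=2t$ on $\R$, the variable $\ha/2$ has Chernoff's density~\citep{Chernoff,Groeneboom89}. The signals $f(t)=\sgn(t)|t|^\beta$ give the laws of Wright~\citep{Wright}, and other choices arise at flat regions~\citep{CD} and at jumps~\citep{AH}. Mallick, Sarkar and Kuchibhotla~\citep{MSK} showed that essentially every $f$ occurs in the limit for some triangular array of regression models.

Balabdaoui and Wellner~\citep{BW} proved that Chernoff's density is log-concave, and Zhang and Zhou~\citep{ZZ} recently proved their conjecture that it is strongly log-concave. Both proofs use a product formula in terms of the Airy function, which is special to the parabola. As far as we know, log-concavity has not been proved for any nonlinear strictly increasing $f$. We show that it needs nothing beyond the monotonicity of the signal.

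A density $p$ is \emph{$\kappa$-strongly log-concave} if $p(a)e^{\kappa a^2/2}$ is log-concave. For $N\ge1$, we say that $f$ satisfies $(\mathrm H_N)$ if there are $l_\pm\in(2/N,N]$ such that $[-l_-,l_+]\subset I$ and
\[
 f(l_+)-f(-l_-)\le N,\qquad
 f(l_+-\tfrac1N)-f(\tfrac1N)\ge\tfrac1N,\qquad
 f(-\tfrac1N)-f(-l_-+\tfrac1N)\ge\tfrac1N .
\]
This holds for some $N$ exactly when $f$ is nonconstant on each of $I\cap(0,\infty)$ and $I\cap(-\infty,0)$.

\begin{theorem}\label{thm:main}
For every $I$ and $f$ as above, $\ha$ has a log-concave density. If $f$ satisfies $(\mathrm H_N)$, this density is $\kappa(N)$-strongly log-concave, where $\kappa(N)>0$ depends only on $N$.
\end{theorem}

Thus all of Wright's laws are strongly log-concave, and the theorem of~\citep{ZZ} is the case $\beta=1$. Some condition is needed for the second assertion. If $f=\sgn$ on $\R$, the depths of the minima of $X(t)-at$ on the two half-lines are independent exponential variables with rates $2(1\mp a)$, and it follows that $\ha$ is uniform on $(-1,1)$.

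Since the theorem is exact, it applies before any limit is taken.

\begin{corollary}\label{cor:stat}
Observe $Y_n(t)=\int_0^tf_0+n^{-1/2}W(t)$ for $t\in[0,1]$, where $f_0$ is nondecreasing and integrable. Let $\hat f_n=\hat Y_n'$ be the isotonic estimator, and fix $t_0\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $n$, the pair $(\hat Y_n(t_0),\hat f_n(t_0))$ has a log-concave law.
\item[(ii)] If an affine normalization of $\hat f_n(t_0)$ has a nondegenerate weak limit, then the limit is log-concave, and the convergence holds in total variation and with all moments.
\item[(iii)] If $|f_0(t)-f_0(t_0)|\sim b|t-t_0|^\beta$ as $t\to t_0$, with $b,\beta>0$, then there is $\kappa>0$ such that $n^{\beta/(2\beta+1)}(\hat f_n(t_0)-f_0(t_0))$ is $\kappa$-strongly log-concave for all large $n$.
\end{enumerate}
\end{corollary}

Part (iii) is a finite-sample form of the Balabdaoui--Wellner conjecture. It yields logarithmic Sobolev and concentration inequalities at the estimator's own rate; see~\citep{SW}.

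The proof has two main ingredients. Both concern the supporting line of $X$ at $0$ on a compact interval, which we describe in Section~\ref{sec:line} by its distances $x,y\ge0$ from the two ends of the path. The first ingredient is that the log-density of $(x,y)$ has a negative semidefinite Hessian at the corner $x=y=0$. We prove this in Section~\ref{sec:corner}, using properties of a survival function from Section~\ref{sec:barrier} and an extremal choice of the point of estimation. The second, in Section~\ref{sec:prop}, is a martingale that carries this inequality from the corners of all subintervals to the whole quadrant. It gives a lower bound on the curvature, which Section~\ref{sec:uniform} makes uniform.

Our formula for the supporting line extends known descriptions of the driftless case; see Groeneboom~\citep{Groeneboom83} and Ouaki and Pitman~\citep{OP}. The martingale argument is in the tradition of concavity maximum principles~\citep{CS} and of diffusion proofs of log-concavity~\citep{Borell,CCE}. We do not determine the best constant $\kappa$, and we make no finite-sample claim for regression at discrete design points.

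\paragraph{AI Usage.} An AI system found the proofs and wrote this paper. No human has checked it.

\section{The law of the supporting line}\label{sec:line}

Until Section~\ref{sec:proof}, $f$ is smooth, $\nu=f'\ge0$, and $X$ is restricted to an interval $[g,d]$ with $g<0<d$. We write $\ell=d-g$, and $\gamma_t$ for the $N(0,t)$ density.

For $s\ne u$ and $y\ge0$, let $D$ be a three-dimensional Bessel bridge with $D(s)=0$ and $D(u)=y$. With integrals taken over the interval between $s$ and $u$, set
\[
 F(s,u;y)=\E e^{-\int D\nu},\qquad h(s,u;y)=\frac{y}{|u-s|}\gamma_{|u-s|}(y)F(s,u;y),
\]
and, for $s<u$,
\[
 Z(s,u)=F(s,u;0),\qquad K(s,u)=\frac{Z(s,u)}{\sqrt{2\pi(u-s)}} .
\]
Brownian scaling shows that $Z$ is smooth for $s<u$. We may write $D(t)=|\mathbf b(t)+\frac{t-s}{u-s}y\mathbf e|$, with $\mathbf b$ a Brownian bridge in $\R^3$ and $\mathbf e$ a unit vector. This extends $F$ to an even function of $y$, which is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\citep{Prekopa}. Hence
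\begin{equation}\label{eq:F}
 \partial_y^2\log F\le0,\qquad -\int\frac{t-s}{u-s}\,\nu(t)\dd t\le\partial_y\log F\le0 .
\end{equation}
For $s<t<u$, the Markov property and~\eqref{eq:F} give
\begin{equation}\label{eq:markov}
 K(s,u)=2(u-s)\int_0^\infty h(s,t;m)h(u,t;m)\dd m,\qquad Z(s,u)\le Z(s,t)Z(t,u).
\end{equation}

The function $\int_0^db(u)h(u,d;y)\dd u$ is the Feynman--Kac solution of
\begin{equation}\label{eq:pde}
 \partial_d=\tfrac12\partial_y^2-\nu(d)\,y,\qquad y>0,
\end{equation}
with zero initial values and boundary values $b$. We use the local Schauder estimates~\citep[Ch.~IV]{LSU} in the following form. If $b$ is integrable and smooth near $d$, the solution is smooth up to $y=0$, and on compact sets its derivatives are bounded in terms of $\|b\|_{L^1}$ and local derivatives of $b$. The same holds with time reversed. Consequently
\begin{equation}\label{eq:Q}
 Q(x,y)=Q(g,d;x,y)=\int_g^0\!\!\int_0^dh(s,g;x)K(s,u)h(u,d;y)\dd u\dd s
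\end{equation}
extends to a smooth positive function on $\{g<0<d,\ x\ge0,\ y\ge0\}$, with $Q(0,0)=K(g,d)$. Define
\[
 A_+(m,y)=\int_0^dh(u,0;m)h(u,d;y)\dd u,\qquad B_+(m,y)=\int_0^du\,h(u,0;m)h(u,d;y)\dd u,
\]
and let $A_-(m,x)$, $B_-(m,x)$ be their mirror images on $[g,0]$. By~\eqref{eq:markov},
\begin{equation}\label{eq:QAB}
 Q=2\int_0^\infty(A_-B_++B_-A_+)\dd m .
\end{equation}

\begin{lemma}\label{lem:density}
Let $x$ and $y$ be the heights of $X(g)$ and $X(d)$ above the tangent to $\hat X$ at $0$. Then $(x,y,\ha)$ has the density
\[
 \Pi(x,y,a)=2Q(x,y)\exp\Big\{(a-f(g))x+(f(d)-a)y-\frac12\int_g^d(f-a)^2\Big\},\qquad x,y>0 .
\]
\end{lemma}

\begin{proof}
For fixed $a$, let $-m_+(a)$ be the minimum of $X(t)-at$ on $[0,d]$. Let $u$ be its time, and let $y(a)$ be the height of the endpoint above it. Without drift, these three variables have density $2\frac mu\gamma_u(m)\frac y{d-u}\gamma_{d-u}(y)$, and given them the two pieces of the path are independent three-dimensional Bessel bridges~\citep{Imhof}. By the Cameron--Martin formula and an integration by parts, their density with drift is
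\[
 2h(u,0;m)h(u,d;y)\exp\Big\{(f(d)-a)y-(f(0)-a)m-\frac12\int_0^d(f-a)^2\Big\}.
\]
The corresponding triple $(m_-(a),s,x(a))$ on $[g,0]$ is independent of this one and has the mirror-image density.

The function $\Delta=m_+-m_-$ is Lipschitz, $\Delta'=u-s>0$ almost everywhere, and $\ha$ is the zero of $\Delta$. For a continuous $\varphi$ with compact support in $(0,\infty)^2\times\R$,
\[
 \varphi(x,y,\ha)=\lim_{\epsilon\downarrow0}\frac1\epsilon\int\varphi(x(a),y(a),a)\,\ind_{\{0<\Delta(a)<\epsilon\}}(u-s)\dd a,
\]
and the expression under the limit is bounded by $\sup|\varphi|$. Take expectations. In the limit $m_+=m_-$, the terms in $m$ cancel from the exponent, and~\eqref{eq:QAB} gives the formula. Finally, $x,y>0$ almost surely by the law of the iterated logarithm.
\end{proof}

\begin{remark}
For $f(t)=2t$, the kernel $K(s,u)$ is the function $r(u-s)$ in the Airy convolution identity of~\citep{MS,ZZ}. For constant $f$, it is $\gamma_{u-s}(0)$.
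\end{remark}

Put $\psi_+(m)=h(d,0;m)$ and
\[
 c_+=\int_0^d(1-t/d)\,\nu(t)\dd t,\qquad \chi_+=\int_0^dt\,\nu(t)\dd t .
\]
Throughout, a subscript $-$ denotes the mirror-image quantity on $[g,0]$.

\begin{lemma}\label{lem:bdry}
At $y=0$,
\[
 A_+=\psi_+,\qquad B_+=d\,\psi_+,\qquad \partial_yA_+=\psi_+'+(c_++\chi_+/d)\psi_+,\qquad \partial_yB_+=(\chi_+-m)\psi_+ .
\]
\end{lemma}

\begin{proof}
The first two formulas are the boundary values. Let $D$ be a Brownian bridge from $m$ to $y$ on $[0,d]$, and let $J(m,y)=\gamma_d(m-y)\E[e^{-\int D\nu};\min D>0]$. If $l$ is affine, then $D+\epsilon l$ is again a bridge, so
\[
 \gamma_d(m-y)\E\big[e^{-\int D\nu};\min(D+\epsilon l)>0\big]
 =J(m+\epsilon l(0),y+\epsilon l(d))\,\frac{e^{\epsilon\int l\nu}\,\gamma_d(m-y)}{\gamma_d(m-y-\epsilon l'd)} .
\]
Differentiate at $\epsilon=0$. On the left we may smooth the indicator and note that the derivative of $\min(D+\epsilon l)$ is the value of $l$ at the time of the minimum. The decomposition at the minimum then gives
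\[
 2\int_0^dl(u)h(u,0;m)h(u,d;y)\dd u=\Big(l(0)\partial_m+l(d)\partial_y+l'\cdot(y-m)+\int_0^d l\nu\Big)J .
\]
The kernel $J$ solves~\eqref{eq:pde} and vanishes at $y=0$. There $J_{yy}=0$ and $J_y=2\psi_+$. Take $l=1$ and $l(t)=t$, and differentiate in $y$.
\end{proof}

\section{Survival above a concave barrier}\label{sec:barrier}

Let $V(t)=\int_0^d(s\wedge t-st/d)\,\nu(s)\dd s$, which is concave and vanishes at $0$ and $d$. Set
\[
 k_+(m)=mF(d,0;m)\exp\Big\{c_+m-\frac12\int_0^dV\nu\Big\},\qquad R_+=\frac{k_+'}{k_+},\qquad r_+=R_+-\frac1m .
\]

\begin{lemma}\label{lem:k}
The function $k_+$ is convex in $m$ and nonincreasing in $d$. Moreover, $r_+$ is nonincreasing with values in $[0,c_+]$, and
\begin{equation}\label{eq:R}
 R_+'\ge-R_+^2,\qquad (m-\chi_+)R_+\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The claim about $r_+$ follows from~\eqref{eq:F}. Let $S_\epsilon(m)$ be the probability that a Brownian bridge from $m$ to $\epsilon d$ on $[0,d]$ stays above $V$. By the Cameron--Martin formula, $S_\epsilon/(2\epsilon)\to k_+$ as $\epsilon\downarrow0$. We represent the bridge in two ways.

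First write it as $(1-t/d)(m+W(s)+\epsilon s)$ with $s=td/(d-t)$. The barrier for $m+W(s)+\epsilon s$ is $V(t)/(1-t/d)$, which is nondecreasing from $0$ to $\chi_+$. Comparison with constant barriers gives $S_\epsilon\le2\epsilon m$ and $m-\chi_+\le k_+\le m$. Since the barrier is nondecreasing, the Markov property gives $S_\epsilon(m)\le\E S_\epsilon(m+W(s)+\epsilon s)$, where $S_\epsilon=0$ on $(-\infty,0]$. Hence $k_+(m)\le\E k_+(m+W(s))$ for all $s$, and $k_+''\ge0$. This is the first inequality in~\eqref{eq:R}. Convexity and $k_+\le m$ give $k_+'\le1$, which with $k_+\ge m-\chi_+$ proves the second.

Next write the bridge as $t(\epsilon+ms+W(s))$ with $s=1/t-1/d$. The barrier for $\epsilon+ms+W(s)$ is $V(t)/t$. It vanishes at $s=0$, and its derivative in $s$ is
\[
 V(t)-tV'(t)=\int_0^tt'\nu(t')\dd t'.
\]
For fixed $s$, the time $t$ increases with $d$. So the barrier rises with $d$, and $S_\epsilon$ is nonincreasing in $d$.
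\end{proof}

\section{The Hessian at the corner}\label{sec:corner}

Put $T_+=d$, $T_-=-g$, $\theta=1/T_++1/T_-$ and $c=c_++c_-$. In this section $m$ is a random variable with density proportional to
\[
 \psi_+\psi_-\ \propto\ k_+k_-\,e^{-cm-\theta m^2/2},\qquad m>0 .
\]
Define
\[
 P_\pm=\E R_\pm,\qquad z_\pm=\E m-\chi_\pm,\qquad v_\pm=-\Cov(m,R_\pm),\qquad w=v_--v_+,
\]
and, using~\eqref{eq:R},
\begin{equation}\label{eq:L}
 L_\pm=\E[1-(m-\chi_\pm)R_\pm]=1+v_\pm-P_\pm z_\pm\ge0 .
\end{equation}
The density of $m$ is $O(m^2)$ at zero. Integration by parts therefore gives
\begin{equation}\label{eq:ibp}
 P_++P_-=c+\theta\,\E m,\qquad \Cov(\varphi(m),R_++R_--\theta m)=-\E\varphi'(m),
\end{equation}
for the functions $\varphi$ used below, which are at most of order $1/m$ at zero. We shall often use that two nonincreasing functions of $m$ have nonnegative covariance.

The density of $m$ is $m^2e^{-\theta m^2/2}$ times a nonincreasing function. Hence $\E m\le2\theta^{-1/2}$, and
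\begin{equation}\label{eq:Pbounds}
 \sqrt\theta/2\le\E[1/m]\le P_\pm\le c+2\sqrt\theta .
\end{equation}
For the same reason, $m$ is a scale mixture of the density $3m^2$ on $[0,1]$, so $\E m\,\E[1/m]\ge\frac34\cdot\frac32$. Together with~\eqref{eq:ibp} for $\varphi=m$, this gives
\begin{equation}\label{eq:v}
 v_\pm\ge\tfrac18,\qquad v_++v_-+\theta\Var m=1 .
\end{equation}

Let $\bar Q=Q\,e^{(x-y)^2/2\ell}$. Let $\varepsilon_+=-2\partial_d\log Z(g,d)$ and $\varepsilon_-=2\partial_g\log Z(g,d)$, which are nonnegative by~\eqref{eq:markov}. We write $\nabla^2U[\xi,\eta]$ for the second derivative of $U$ in the direction $(\xi,\eta)$.

\begin{lemma}\label{lem:hess}
With $M_\pm=(P_\pm-\theta z_\pm)^2+\theta^2T_\pm^2\varepsilon_\pm$,
\begin{equation}\label{eq:hess}
 -\nabla^2\log\bar Q(0,0)[\xi,\eta]=\ell^{-2}\big(M_-T_+^2\xi^2+2P_+P_-T_+T_-\xi\eta+M_+T_-^2\eta^2\big).
\end{equation}
Moreover,
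\begin{equation}\label{eq:M}
 M_\pm\ge P_\pm^2+\theta(2L_\pm\pm w),\qquad M_\pm\ge P_\pm^2/7 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bdry}, $\partial_yA_+=(R_+-(m-\chi_+)/T_+)\psi_+$ at $y=0$. The Schauder estimates bound the $y$-derivatives of $A_+$ and $B_+$ by a Gaussian function of $m$, so we may differentiate~\eqref{eq:QAB} under the integral. At the corner we obtain
\begin{equation}\label{eq:Qy}
 \frac{Q_y}Q=\frac{T_-}\ell(P_+-\theta z_+),\qquad \frac{Q_x}Q=\frac{T_+}\ell(P_--\theta z_-),
\end{equation}
and, using~\eqref{eq:v},
\begin{align*}
 \ell\,\frac{Q_{xy}}Q&=\E\big[\theta(m-\chi_+)(m-\chi_-)-R_-(m-\chi_+)-R_+(m-\chi_-)\big]\\
 &=1+\theta z_+z_--P_-z_+-P_+z_- .
\end{align*}
By~\eqref{eq:pde}, $Q_{yy}/Q=2\partial_d\log K=-1/\ell-\varepsilon_+$ at the corner, and similarly for $Q_{xx}$. Since $\ell=\theta T_+T_-$, these formulas give~\eqref{eq:hess}.

Now write
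\[
 \psi_+=(2\pi d^3)^{-1/2}\,k_+\exp\Big\{-\frac{m^2}{2d}-c_+m+\frac12\int_0^d V\nu\Big\}.
\]
We have $\partial_dc_+=\chi_+/d^2$ and $\partial_d\int V\nu=\chi_+^2/d^2$, while $k_+$ is nonincreasing in $d$. As $K/\ell=2\int\psi_+\psi_-$, it follows that
\[
 -\varepsilon_+-\frac3\ell=2\partial_d\log\frac K\ell\le-\frac3d+\frac{\E(m-\chi_+)^2}{d^2}.
\]
Equivalently, $T_+^2\varepsilon_+\ge3/\theta-z_+^2-\Var m$. With~\eqref{eq:L} and~\eqref{eq:v}, this is the first inequality in~\eqref{eq:M} for $M_+$. The one for $M_-$ is its mirror image.

Finally, \eqref{eq:R} and~\eqref{eq:ibp} give
\[
 0\le\E[R_-'+R_-^2]=P_-^2-\Cov(R_+,R_-)-\theta v_-,
\]
so $P_-^2\ge\theta v_-$. Thus $M_-\ge P_-^2-\theta w\ge\theta/8$. Also $w\le3/4$ by~\eqref{eq:v}, so $P_-^2\le M_-+3\theta/4\le7M_-$. The same argument applies to $M_+$.
\end{proof}

To show that the form~\eqref{eq:hess} is nonnegative, we need one covariance inequality.

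\begin{lemma}\label{lem:cov}
If $\chi_+\ge\chi_-$, then $P_+v_--P_-v_+\le\frac2{\sqrt3}P_-\sqrt{L_+}+P_+L_+$.
\end{lemma}

\begin{proof}
Let $q=\E[1/m]$ and $\bar r=\E r_-$, so that $P_-=q+\bar r$. By~\eqref{eq:ibp} with $\varphi=1/m$,
\[
 \Cov(1/m,R_-)\le\E[1/m^2]-\Var(1/m)=q^2 .
\]
The first identity in~\eqref{eq:ibp} gives $c_--\bar r\le2q$. Since $0\le r_-\le c_-$, we get $\Var r_-\le\bar r(c_--\bar r)\le2q\bar r$. Therefore
\[
 \Var R_-\le q^2+\sqrt{2q\bar r\Var R_-}\le q^2+2q\bar r+\tfrac14\Var R_-,
\]
and so $\Var R_-\le\frac43P_-^2$.

Let $\varphi_1=\max(m-\chi_+,0)$ and $\varphi_2=\max(\chi_+-m,0)$. Then
\[
 P_+v_--P_-v_+=\E[\varphi_1(P_-R_+-P_+R_-)]+\E[\varphi_2(P_+R_--P_-R_+)].
\]
By~\eqref{eq:R} and $\chi_+\ge\chi_-$, both functions $\varphi_1R_\pm$ take values in $[0,1]$. They are nondecreasing, because $(\varphi_1R_\pm)'\ge R_\pm(1-\varphi_1R_\pm)$ on $(\chi_+,\infty)$. Put $\tilde L=1-\varphi_1R_+$, so that $\E\tilde L^2\le\E\tilde L\le L_+$. The first expectation equals
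\[
 \Cov(R_+,\varphi_1R_-)+\Cov(R_-,\tilde L)\le\sqrt{L_+\Var R_-}\le\tfrac2{\sqrt3}P_-\sqrt{L_+}.
\]
The second equals $P_+\Cov(\varphi_2,R_-)-P_-\Cov(\varphi_2,R_+)$, which is at most
\[
 P_+\Cov(\varphi_2,R_++R_--\theta m)=P_+\Pp(m<\chi_+)\le P_+\E\tilde L\le P_+L_+ .\qedhere
\]
\end{proof}

\begin{proposition}[Corner inequality]\label{prop:corner}
We have $M_+M_-\ge P_+^2P_-^2$. Hence the form~\eqref{eq:hess} is nonnegative.
\end{proposition}

\begin{proof}
If $\nu=0$ on $[g,d]$, then $w=0$ and~\eqref{eq:M} suffices. We assume otherwise.

\emph{Step 1: the worst point of estimation.} Keep $[g,d]$ and $\nu$ fixed, and replace the point $0$ by a variable point $t\in(g,d)$, so that $T_-=t-g$ and $T_+=d-t$. Put $\Omega_\pm=T_\pm P_\pm/\ell$. By~\eqref{eq:ibp} and~\eqref{eq:Qy}, at the corner
\[
 \frac{Q_y}Q=\Gamma_+-\Omega_-,\qquad \frac{Q_x}Q=\Gamma_--\Omega_+,
\]
where $\Gamma_+=\ell^{-1}\int_g^d(s-g)\nu(s)\dd s$ and $\Gamma_-=\ell^{-1}\int_g^d(d-s)\nu(s)\dd s$. These two numbers are positive. They do not depend on $t$, and neither do $\varepsilon_\pm$. The diagonal coefficients of~\eqref{eq:hess} are
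\[
 H_\pm=T_\mp^2M_\pm/\ell^2=(\Gamma_\pm-\Omega_\mp)^2+\varepsilon_\pm>0,
\]
and we must show that $\mathcal E(t)=\sqrt{H_+H_-}-\Omega_+\Omega_-$ is nonnegative.

Differentiating $Q(0,y)=\int_t^dK(g,u)h(u,d;y)\dd u$ and its mirror image in $y$, $x$ and $t$ gives
\[
 \Omega_-'=T_-n,\qquad \Omega_+'=-T_+n,\qquad\text{where } n=\frac{K(g,t)K(t,d)}{T_+T_-K(g,d)}>0 .
\]
As $t\downarrow g$, \eqref{eq:Pbounds} shows that $\Omega_-\to0$ and $\Omega_+\to\infty$, so $\mathcal E\to\infty$. The same holds as $t\uparrow d$. If the proposition fails, $\mathcal E$ therefore has a negative minimum at an interior point. We work at that point.

By Brownian scaling we may take $\theta=1$. By time reversal we may take $\tau:=\sqrt{M_+/M_-}\ge1$. Put $\delta=\tau P_--P_+$. The equation $\mathcal E'=0$ reads
\begin{equation}\label{eq:crit}
 \tau^2z_--z_+=(1+\tau)\delta .
\end{equation}

\emph{Step 2: consequences of a negative minimum.} The inequality $\mathcal E<0$ says that $M_+<\tau P_+P_-$ and $M_-<P_+P_-/\tau$. By~\eqref{eq:M},
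\begin{equation}\label{eq:neg}
 w+2L_+<P_+\delta,\qquad w-2L_->P_-\delta/\tau .
\end{equation}
Let $\rho=P_-/(\tau P_+)$, so that $\delta=P_+(\rho\tau^2-1)$. Subtracting the two inequalities gives $0\le2L_+<P_+\delta(1-\rho)$. Since $\tau\ge1$, both $\delta$ and $1-\rho$ must be positive. Also $w>\rho P_+\delta$ by~\eqref{eq:neg}. Thus
\begin{equation}\label{eq:Lup}
 \tau^{-2}<\rho<1,\qquad w>0,\qquad L_+<\frac{1-\rho}{2\rho}\,w .
\end{equation}
Multiply~\eqref{eq:crit} by $P_+P_-$ and use~\eqref{eq:L} to get
\[
 \tau P_+(\tau-\rho)(1+v_+)+\tau^2P_+(w-L_-)+P_-L_+=(1+\tau)\delta P_+P_- .
\]
By~\eqref{eq:neg}, $\delta P_-<\tau(w-L_-)$. Hence
\begin{equation}\label{eq:key}
 (\tau-\rho)(1+v_+)<w-L_-\le w .
\end{equation}
Now~\eqref{eq:v} gives $w\le1-2v_+$ and $v_+\ge1/8$. So $v_+<1/2$, $w\le3/4$ and $\tau-\rho<2/3$. In particular $\tau<5/3$. Also $\rho^{-1/2}-\rho<2/3$, which forces $\rho>3/5$.

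Since $1-\rho\tau\ge-(\tau-\rho)$, we obtain from~\eqref{eq:L} and~\eqref{eq:key} that
\[
 P_+P_-(\chi_+-\chi_-)=P_+\big[(1-\rho\tau)(1+v_+)+w-L_-\big]+P_-L_+>0 .
\]
So Lemma~\ref{lem:cov} applies. After division by $P_+$ it states that
\begin{equation}\label{eq:final}
 w-(\rho\tau-1)v_+-L_+\le\tfrac2{\sqrt3}\,\rho\tau\sqrt{L_+}.
\end{equation}

\emph{Step 3: the contradiction.} We claim that the left side of~\eqref{eq:final} exceeds $2w/3$. If $\rho\tau\le1$, this holds because $L_+<w/3$, by~\eqref{eq:Lup} and $\rho>3/5$. If $\rho\tau>1$, use $\rho\tau-1\le\tau-\rho-2(1-\rho)$, \eqref{eq:key} and $v_+<1/2$ to get
\[
 (\rho\tau-1)v_+\le\tfrac13w-\tfrac23(1-\rho).
\]
The claim follows, since $L_+<\frac58(1-\rho)$ by~\eqref{eq:Lup}.

For the right side, observe that
\[
 \tau^2\rho(1-\rho)\le\tfrac23(\tau-\rho)\qquad\text{for }\rho^{-1/2}\le\tau\le\tfrac53 .
\]
By convexity in $\tau$, it is enough to check the two endpoints. There the inequality reads $2\rho^{-1/2}+\rho\ge3$ and $25\rho^2-31\rho+10\ge0$, and both hold for all $\rho>0$. By~\eqref{eq:Lup} and~\eqref{eq:key}, the square of the right side of~\eqref{eq:final} is therefore less than
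\[
 \tfrac23w\,\tau^2\rho(1-\rho)\le\tfrac49w(\tau-\rho)<\tfrac49w^2 .
\]
This contradicts the claim.
\end{proof}

\begin{remark}
The determinant of~\eqref{eq:hess} vanishes when $f$ is constant. The corner inequality is therefore sharp.
\end{remark}

\section{Propagation from the corner}\label{sec:prop}

In this section and the next, we also assume that $\nu$ vanishes near $0$. We begin with a crude bound, which is needed only for integrability.

\begin{lemma}\label{lem:semi}
Fix $g<0<d$ and $x\ge0$, and let $U=\log Q(g,t;x,y)$. There is a constant $C$ such that, for $0<t\le d$ and $y\ge0$,
\[
 |U_{xx}|\le C,\qquad \nabla^2U[\xi,\eta]\le C(\xi^2+\eta^2).
\]
\end{lemma}

\begin{proof}
We have $Q=\int_0^tb(u)h(u,t;y)\dd u$, where $b(u)=Q(g,u;x,0)$. Since $\partial_uK(s,u)=O((u-s)^{-3/2})$, the Schauder estimates in $(g,x)$ show that $b$, $b_x$ and $b_{xx}$ are continuous on $[0,d]$ and that $|\partial_ub|+|\partial_ub_x|\le Cu^{-1/2}$. As $b>0$ on $[0,d]$, the derivatives $U_x$ and $U_{xx}$ are bounded.

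Suppose first that $y\ge C_0\sqrt t$. Give $u$ the density proportional to $b(u)h(u,t;y)$, and let $\omega=1/(t-u)-1/t$. By~\eqref{eq:F}, $\partial_y^2\log h\le-1/t$ and $\partial_y\log h=1/y-y/t-y\omega+O(1)$. The Hessian of the logarithm of a mixture is the mean Hessian plus the covariance of the gradients, so
\[
 \nabla^2U[\xi,\eta]\le\big(2y^2\E\omega^2-1/t\big)\eta^2+C(\xi^2+\eta^2).
\]
The density of $\omega$ on $(0,\infty)$ is proportional to $(\omega+1/t)^{-1/2}e^{-y^2\omega/2}$ times a factor lying between $e^{-C(1+y)}$ and $e^{C(1+y)}$. Hence $\Pp(\omega>z)\le e^{C(1+y)-y^2z/2}$, and $y^2\E\omega^2\le C(1+y^{-2})$. This proves the bound once $C_0$ is large.

Suppose next that $y\le C_0\sqrt t$ and that $t$ is so small that $\nu=0$ on $[0,t]$. With $\bar\Phi$ the standard normal tail,
\[
 Q=2b(0)\bar\Phi(y/\sqrt t)+2\int_0^t\partial_ub(u)\,\bar\Phi(y/\sqrt{t-u})\dd u .
\]
For $j=0,1,2$, the $j$th $y$-derivative of the integral is $O(t^{(1-j)/2})$. For $j=2$ this uses
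\[
 \int_0^tu^{-1/2}\frac y{t-u}\gamma_{t-u}(y)\dd u=\sqrt{2\pi}\,\gamma_t(y).
\]
The same estimates apply to $Q_x$. Thus $tU_{yy}=(\log\bar\Phi)''(y/\sqrt t)+O(\sqrt t)$ is negative and bounded away from zero for small $t$, while $U_{xy}=O(t^{-1/2})$. The bound follows. The remaining values of $(t,y)$ lie in a compact set on which $U$ is smooth.
\end{proof}

By Lemma~\ref{lem:density}, minus the second derivative of $\log\Pi$ in the direction $(\xi,\eta,\alpha)$ is
\begin{align*}
 \B_{g,d}^{x,y}(\xi,\eta,\alpha)&=-\nabla^2\log Q[\xi,\eta]+2\alpha(\eta-\xi)+\ell\alpha^2\\
 &=-\nabla^2\log\bar Q[\xi,\eta]+(\eta-\xi+\ell\alpha)^2/\ell .
\end{align*}
Define $\lambda(g,d)=\inf_{\xi,\eta}\B_{g,d}^{0,0}(\xi,\eta,1)$. Proposition~\ref{prop:corner} shows that $0\le\lambda\le\ell$ and that $\B^{0,0}_{g,d}\ge\lambda(g,d)\alpha^2$.

\begin{proposition}\label{prop:prop}
For $x,y>0$,
\[
 \B_{g,d}^{x,y}(\xi,\eta,\alpha)\ge\frac{\alpha^2}{Q(x,y)}\int_g^0\!\!\int_0^d\lambda(s,u)\,h(s,g;x)K(s,u)h(u,d;y)\dd u\dd s .
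\]
In particular, $\Pi$ is log-concave.
\end{proposition}

\begin{proof}
Fix $x\ge0$ and $y>0$, and let $U$ be as in Lemma~\ref{lem:semi}. Start a Brownian motion $Y$ at $y$, and let $\zeta$ be its hitting time of zero. Reweight its law by
\[
 \ind_{\{\zeta<d\}}\frac{Q(g,d-\zeta;x,0)}{Q(g,d;x,y)}\exp\Big\{-\int_0^\zeta Y_r\,\nu(d-r)\dd r\Big\}.
\]
This is a Doob transform. Under the new law, $Y$ has drift $U_y(d-r,Y_r)$ until time $\zeta$, and $d-\zeta$ has density proportional to $Q(g,u;x,0)h(u,d;y)$ on $(0,d)$.

By~\eqref{eq:pde}, $U_t=\frac12U_{yy}+\frac12U_y^2-\nu y$. Differentiating twice in a fixed direction shows that $\Psi=\nabla^2U[\xi,\eta]$ satisfies
\[
 \Psi_t=\tfrac12\Psi_{yy}+U_y\Psi_y+\Theta^2,\qquad \Theta=\xi U_{xy}+\eta U_{yy}.
\]
Keep $\xi$ and $\alpha$ fixed, and let $\eta$ move along the path by the linear equation $\dot\eta_r=(\Theta+\alpha)/2$, with $\eta_0=\eta$. By It\^o's formula, the process $\B_{g,d-r}^{x,Y_r}(\xi,\eta_r,\alpha)$ has drift
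\[
 \Theta^2-2\dot\eta\,\Theta+2\alpha\dot\eta-\alpha^2=0 .
\]
So it is a local martingale on $[0,\zeta]$. By Lemma~\ref{lem:semi},
\[
 \frac{\mathrm d}{\mathrm dr}\eta_r^2=\nabla^2U[\xi/2,\eta_r]-\tfrac14\xi^2U_{xx}+\alpha\eta_r\le C(1+\eta_r^2).
\]
Thus $\eta_r$ is bounded by a deterministic constant. By the same lemma, the local martingale is bounded below. Fatou's lemma now gives
\[
 \B_{g,d}^{x,y}(\xi,\eta,\alpha)\ge\E\,\B_{g,d-\zeta}^{x,0}(\xi,\eta_\zeta,\alpha).
\]
The parameter $x$ was allowed to be zero in this argument. We may therefore apply its mirror image at $y=0$. For $x>0$ and any $\xi,\eta,\alpha$, this gives
\[
 \B_{g,u}^{x,0}(\xi,\eta,\alpha)\ge\frac{\alpha^2}{Q(g,u;x,0)}\int_g^0\lambda(s,u)h(s,g;x)K(s,u)\dd s .
\]
The two inequalities together prove the proposition.
\end{proof}

Let
\[
 G_+(u,a)=\int_0^\infty h(u,d;y)e^{(f(d)-a)y}\dd y,\qquad G_-(s,a)=\int_0^\infty h(s,g;x)e^{(a-f(g))x}\dd x,
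\]
and let $\mu_a$ be the law on $(g,0)\times(0,d)$ with density proportional to $G_-(s,a)K(s,u)G_+(u,a)$.

\begin{corollary}\label{cor:curv}
The density $p$ of $\ha$ satisfies $-(\log p)''(a)\ge\int\lambda\dd\mu_a\ge0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:density}, $-(\log p)''(a)=\ell-\Var(y-x\mid\ha=a)$. Write the bound in Proposition~\ref{prop:prop} as $\Lambda(x,y)\alpha^2$. Put $\mathcal H=-\nabla^2\log Q\ge0$ and $e=(-1,1)$. Taking $\alpha=1$ and minimizing over $(\xi,\eta)$ gives
\[
 e^{\mathsf T}(\mathcal H+\epsilon\,\mathrm{Id})^{-1}e\le\ell-\Lambda\qquad\text{for every }\epsilon>0 .
\]
The Brascamp--Lieb inequality~\citep[Theorem~4.1]{BL} states that $\Var\varphi\le\E[\nabla\varphi^{\mathsf T}(\nabla^2\mathcal V)^{-1}\nabla\varphi]$ under a density $e^{-\mathcal V}$ on a convex set, provided $\nabla^2\mathcal V>0$. Apply it to $\varphi=y-x$ under the density proportional to $\Pi e^{-\epsilon(x^2+y^2)/2}$, and let $\epsilon\downarrow0$. We get
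\[
 \Var(y-x\mid\ha=a)\le\ell-\E[\Lambda\mid\ha=a]=\ell-\int\lambda\dd\mu_a .\qedhere
\]
\end{proof}

\begin{remark}
The law $\mu_a$ is that of the two contact points of the supporting line, given $\ha=a$. Since $0\le\lambda(s,u)\le u-s$, we may read $\lambda$ as an effective length of the block that contains $0$.
\end{remark}

\section{A uniform curvature bound}\label{sec:uniform}

\begin{proposition}\label{prop:uniform}
If $(\mathrm H_N)$ holds with $[-l_-,l_+]\subset[g,d]$, then $\int\lambda\dd\mu_a$ is bounded below, for all $a\in\R$, by a positive constant that depends only on $N$.
\end{proposition}

\begin{proof}
All implied constants depend only on $N$. Subtracting a constant from $f$ and reversing time if necessary, we may assume that $f(0)=0$ and $a\ge0$. Let $u_1=l_+-1/N$. For a small $\delta=\delta(N)\le1/N$, let $E=\{s>-\delta,\ u>u_1\}$. We show that $\lambda\gtrsim1$ on $E$ and that $\mu_a(E)\gtrsim1$.

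\emph{The bound on $\lambda$.} Use the notation of Section~\ref{sec:corner} for an interval $[s,u]$ with $(s,u)\in E$. Then $\chi_+\ge N^{-2}$, $c\le N+N\chi_+$ and $\theta\ge1/\delta$. If $\delta$ is small, \eqref{eq:Pbounds} gives $P_+\le\theta\chi_+/12$, and
\[
 \sqrt{M_+}\ge P_+-\theta z_+\ge\theta\chi_+-2\sqrt\theta\ge\theta\chi_+/2\ge6P_+ .
\]
Also $M_-\ge P_-^2/7\ge\theta/28$. Hence $\sqrt{M_+M_-}\ge2P_+P_-$, so the form~\eqref{eq:hess} is at least half of its diagonal part. Since $T_+\ge\ell/2$ and $\theta T_-\ge1$, it is $\gtrsim\xi^2+\eta^2/\ell^2$. By the Cauchy--Schwarz inequality and $\ell\ge1/N$,
\[
 \lambda(s,u)\gtrsim\frac{\ell^2}{\ell+1+\ell^2}\gtrsim1 .
\]

\emph{Reduction to $a=0$.} The transition kernel of a one-dimensional killed diffusion is totally positive of order two~\citep{KM}. Hence $h(u,d;y)/h(u',d;y)$ is nondecreasing in $y$ when $u<u'$. It follows that $G_+(u,a)/G_+(u,0)$ is nondecreasing in $u$. Likewise $G_-(s,a)/G_-(s,0)$ is nondecreasing in $s$. So the conditional probabilities $\mu_a(u>u_1\mid s)$ and $\mu_a(s>-\delta\mid u)$ are at least their values at $a=0$. It suffices to prove that
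\begin{equation}\label{eq:cond}
 \mu_0(u>u_1\mid s)\gtrsim1\quad(s>-\delta),\qquad \mu_0(s>-\delta\mid u)\gtrsim1\quad(u>0).
\end{equation}

\emph{Proof of~\eqref{eq:cond}.} Let
\[
 \sigma_+(u)=\lim_{\epsilon\downarrow0}\frac1{2\epsilon}\Pp\big(X(t)>X(u)-\epsilon\text{ for }u\le t\le d\big),
\]
and define $\sigma_-(s)$ in the same way on $[g,s]$. By the Cameron--Martin formula, $\mu_0$ has density proportional to
\[
 \sigma_-(s)K(s,u)\sigma_+(u)\exp\Big\{-\frac12\int_s^uf^2\Big\}.
\]
The function $\sigma_+$ is nondecreasing, because $f$ is. For $s>-\delta$ and $u\le l_+$, Jensen's inequality gives $1\lesssim Z(s,u)\le1$, and $\int_s^uf^2\lesssim1$. Comparing the integrals over $(u_1,l_+)$ and $(0,u_1)$ proves the first bound in~\eqref{eq:cond}.

By~\eqref{eq:markov}, $K(s,u)$ is nondecreasing in $s$. With $\omega(s)=\sigma_-(s)\exp\{-\frac12\int_s^0f^2\}$, we therefore have
\[
 \mu_0(s>-\delta\mid u)\ge\int_{-\delta}^0\omega\Big/\int_g^0\omega .
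\]
To the left of any $s\le0$, the outward drift $|f|$ is nonnegative, and it is at least $1/N$ beyond distance $N$. So $\sigma_-\gtrsim1$, and the numerator is $\gtrsim1$.

For the denominator, let $s_b=\inf\{s\in[g,0]:|f(s)|<b\}$. Comparison with the constant drift $b$ gives $\sigma_-(s)\le b+(s-s_b)^{-1/2}$ for $s_b<s\le0$. Since $s_{1/N}\ge-N$, the integral of $\omega$ over $(s_{1/N},0)$ is at most $1+2\sqrt N$. On $(s_{2b},s_b)$ we have $\int_s^0f^2\ge b^2(s_b-s)$. By rearrangement,
\[
 \int_{s_{2b}}^{s_b}\omega\le\int_0^\infty(2b+t^{-1/2})e^{-b^2t/2}\dd t\le7/b .
\]
Summing over $b=2^j/N$, $j\ge0$, shows that the denominator is $\lesssim1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $f$ now be an arbitrary nondecreasing function, and first restrict $X$ to a compact interval $[g,d]\subset I$ with $g<0<d$. Make $f$ constant on $[-1/j,1/j]$ and mollify it at a smaller scale. This gives smooth nondecreasing functions $f_j$, constant near $0$, that converge to $f$ in $L^1[g,d]$. If $f$ satisfies $(\mathrm H_N)$ and $[g,d]\supset[-l_-,l_+]$, then $f_j$ satisfies $(\mathrm H_{2N})$ for large $j$, with $l_\pm$ reduced by $1/(4N)$.

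By Corollary~\ref{cor:curv} and Proposition~\ref{prop:uniform}, the slopes $\ha_j$ are log-concave, and under $(\mathrm H_N)$ they are $\kappa(N)$-strongly log-concave. The minorants converge uniformly and their limit is differentiable at $0$, so $\ha_j\to\ha$ almost surely. Log-concavity of measures is preserved by weak limits~\citep[Prop.~3.6]{SW}. So is $\kappa$-strong log-concavity, as one sees by multiplying by $e^{\kappa a^2/2}$ and restricting to compact intervals.

Next let $[g,d]$ increase to $I$. Under our assumptions $X$ almost surely has an affine minorant on $I$. The minorants on $[g,d]$ decrease to $\hat X$, so their slopes at $0$ converge to $\ha$, and both properties again pass to the limit.

A log-concave law on $\R$ either has a log-concave density or is a point mass. The event $\ha=a$ forces the infima of $X(t)-at$ over $t<0$ and over $t>0$ to be finite and equal. These infima are independent, and neither is a finite constant. So $\ha$ is not a point mass, and Theorem~\ref{thm:main} is proved. \qed

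\begin{proof}[Proof of Corollary~\ref{cor:stat}]
For any $b_n>0$, Brownian scaling identifies $\sqrt{nb_n}\,(\hat f_n(t_0)-f_0(t_0))$ with the variable $\ha$ for the signal
\[
 f(t)=\sqrt{nb_n}\,\big(f_0(t_0+b_nt)-f_0(t_0)\big)
\]
on a bounded interval $(g,d)$. In the notation of Lemma~\ref{lem:density}, $\hat X(0)-X(g)=-x-g\ha$. So (i) follows from the log-concavity of $\Pi$ and approximation of $f$ in $L^1(g,d)$.

Part (ii) follows because weak convergence of log-concave densities to a density implies convergence in total variation with an exponential weight~\citep[Prop.~2]{CSa}.

For (iii), take $b_n=n^{-1/(2\beta+1)}$. The rescaled signals converge to $b\sgn(t)|t|^\beta$, so they satisfy $(\mathrm H_N)$ with one value of $N$ for all large $n$. Theorem~\ref{thm:main} now applies.
\end{proof}

\end{document}
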